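\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Dyck}{\operatorname{Dyck}}
\newcommand{\Pio}{\Pi^\circ}
\newcommand{\Bkn}{\mathcal{B}_{k,n}}
\newcommand{\Tkn}{\Theta_{k,n}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Positroid Catalan numbers via sign changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

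\begin{abstract}
Galashin and Lam proved that the inversion set of a repetition-free permutation is convex, that its positroid Catalan number counts the Dyck paths avoiding this set, and that every centrally symmetric convex set occurs. We give a short proof of their theorem. It combines two lemmas on sign changes of periodic sequences with a linear averaging flow, and uses no results on conjugacy classes in affine Weyl groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The Grassmannian is stratified by \emph{open positroid varieties}, which Knutson--Lam--Speyer~\cite{KLS} defined following Postnikov's study of total positivity~\cite{Pos}. Galashin and Lam related the cohomology of these varieties to link homology~\cite{qtcat}. They went on to show~\cite{GL} that for a large family of strata, the equivariant Euler characteristic counts lattice paths above a convex set. This note gives a simpler proof of that result.

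\subsection{Positroid Catalan numbers}
Let $0<k<n$ and $[n]:=\{1,\dots,n\}$. Write $\Bkn$ for the set of \emph{bounded affine permutations}: bijections $f:\Z\to\Z$ with
\[
f(i+n)=f(i)+n,\qquad i\le f(i)\le i+n,\qquad \textstyle\sum_{i\in[n]}(f(i)-i)=kn.
\]
Let $\Tkn\subset\Bkn$ consist of those $f$ that reduce modulo $n$ to an $n$-cycle. They satisfy $f^n(i)=i+kn$.

Represent a point of $\Gr(k,n)$ by a matrix with columns $v_1,\dots,v_n$, and set $v_{i+n}:=v_i$. The open positroid variety $\Pio_f$ is the locus where
\[
f(i)=\min\{j\ge i\mid v_i\in\spn{v_{i+1},\dots,v_j}\}\quad\text{for all $i\in\Z$}.
\]
For $f\in\Tkn$, the diagonal torus $T\subset\operatorname{PGL}(n)$ acts freely on $\Pio_f$; see~\cite{qtcat}.

\begin{definition}[\cite{GL}]
The \emph{positroid Catalan number} of $f\in\Tkn$ is the Euler characteristic $C_f:=\chi_T(\Pio_f)=\chi(\Pio_f/T)$.
\end{definition}

\subsection{Repetition-free permutations}
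The \emph{length} $\ell(f)$ counts the \emph{inversions} of $f$, which are the pairs $i<j$ with $f(i)>f(j)$, taken up to translation by $(n,n)$. Given an inversion $(i,j)$ of $f\in\Tkn$, exchange the values of $f$ at $i+rn$ and $j+rn$ for every $r\in\Z$. Modulo $n$, the result has two cycles, one through $i$ and one through $j$. Restrict it to the integers lying over each cycle, and renumber these by $\Z$ in increasing order. We obtain $f^{(i,j)}_1\in\Theta_{k_1,n_1}$ and $f^{(i,j)}_2\in\Theta_{k-k_1,n-n_1}$, respectively.

\begin{definition}[\cite{GL}]
The \emph{inversion multiset} $\Gamma(f)$ is formed by the points $(k_1,n_1-k_1)$, one for each inversion. If no point occurs twice then $f$ is \emph{repetition-free}.
\end{definition}

\subsection{Main result}
A set $\Gamma\subset[k-1]\times[n-k-1]$ is \emph{centrally symmetric} if $\Gamma=(k,n-k)-\Gamma$. It is \emph{convex} if $\Gamma\cup\{(0,0),(k,n-k)\}$ is the set of lattice points of a convex region. Let $\Dyck(\Gamma)$ be the set of lattice paths from $(0,0)$ to $(k,n-k)$ with steps $(1,0)$ and $(0,1)$ that miss $\Gamma$ and never go below the diagonal. As in~\cite{GL}, the first coordinate is the vertical one.

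\begin{theorem}[{\cite[Theorem~1.3]{GL}}]\label{thm:main}\
\begin{enumerate}
\item[(i)] For every repetition-free $f\in\Tkn$, the set $\Gamma(f)$ is convex and centrally symmetric, and
\begin{equation}\label{eq:count}
C_f=\#\Dyck(\Gamma(f)).
\end{equation}
\item[(ii)] Every convex, centrally symmetric subset of $[k-1]\times[n-k-1]$ equals $\Gamma(f)$ for some repetition-free $f\in\Tkn$.
\end{enumerate}
\end{theorem}

\subsection{Outline and relation to earlier work}
We encode permutations by real sequences, which can be deformed continuously. The proof has three steps.
\begin{enumerate}
\item[(a)] The inversion set changes only when the sequence touches one of its lattice translates. At that moment the sequence splits in two, and the upper boundary of its inversion set is the concatenation of those of the two pieces (Section~\ref{sec:cut}).
\item[(b)] An averaging flow carries almost every sequence into one connected set of nearly linear sequences, and never enlarges the inversion set. Convexity follows by retracing the flow (Section~\ref{sec:convex}).
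\item[(c)] By (a), (b), and induction on $n$, the difference of the two sides of~\eqref{eq:count} does not depend on $f$. It vanishes when $\Pio_f/T$ is a point (Section~\ref{sec:count}).
\end{enumerate}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the original one. It relies on theorems of He--Nie~\cite{HN} and He--Yang~\cite{HY} about conjugacy classes in affine Weyl groups. It reaches convexity through more than a dozen auxiliary statements, most of them about slopes and intersections of curves, and it proves~\eqref{eq:count} by two inductions in opposite directions. Here the conjugacy theorems give way to a finite Fourier expansion, two lemmas on sign changes suffice for the geometry, and one of the two inductions is replaced by a dimension count.

Several ingredients come from~\cite{GL}, and we reprove each of them. These are the encoding by paths (Lemma~\ref{lem:dict}), the recurrence for $C_f$ (Proposition~\ref{prop:rec}) with its Dyck path counterpart, and the concave profiles used for part~(ii). Theorem~\ref{thm:cut} is a variant of Lemma~5.8 and Proposition~5.20 of~\cite{GL}. Lemmas~\ref{lem:steep} and~\ref{lem:dip} correspond to Proposition~5.9 and Lemma~5.13 there. What is new in Section~\ref{sec:cut} is their short proofs, and the fact that nothing else is needed.

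The idea of conjugating an affine permutation by following a generic flow line through alcoves is due to He and Nie~\cite[Section~2]{HN}, who use a gradient flow. The Fourier analysis of repeatedly averaged polygons goes back to Darboux~\cite{Dar} and Schoenberg~\cite{Sch}. In related work, the Dyck path recurrence was given a $q,t$-version in~\cite{mono}, and Martinez~\cite{Mar} found bijective proofs of some of the identities behind Proposition~\ref{prop:rec}.

\section{Positroid Catalan numbers}\label{sec:rec}
This section derives the known recurrence for $C_f$.

\subsection{$R$-polynomials}
Put $R_f(q):=\#\Pio_f(\mathbb{F}_q)$. We quote two standard facts, and no other results.
\begin{enumerate}
\item[(R1)] For $f\in\Bkn$, $R_f(q)$ is a monic integer polynomial of degree $k(n-k)-\ell(f)$. Indeed, $\Pio_f$ is isomorphic to an open Richardson variety of that dimension~\cite{KLS}, whose point count is a Kazhdan--Lusztig $R$-polynomial~\cite{Deo}.
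\item[(R2)] For $f\in\Tkn$, the ratio $R_f(q)/(q-1)^{n-1}$ is a polynomial with value $C_f$ at $q=1$. Indeed, it counts the points of $\Pio_f/T$~\cite{qtcat}, and a polynomial point count specializes to the Euler characteristic~\cite{Katz}.
\end{enumerate}
Rotating the columns shows that $R_f$ and $C_f$ are unchanged by the \emph{cyclic shift}, that is, by conjugation by $i\mapsto i+1$. The definition of $\Pio_f$ gives, at each of its points,
\begin{equation}\label{eq:rank}
\dim\spn{v_i,\dots,v_j}=\#\{t\in[i,j]\mid f(t)>j\}.
\end{equation}

Call $f\in\Bkn$ \emph{strict} if $j<f(j)<j+n$ for all $j$. Elements of $\Tkn$ are strict. Let $s_i$ exchange $i+rn$ and $i+1+rn$ for all $r\in\Z$. The next lemma is the recurrence of Muller--Speyer~\cite[Section~4]{MS}, for which we include a direct proof.

\begin{lemma}\label{lem:R}
Let $f$ and $f':=s_ifs_i$ be strict elements of $\Bkn$. Then so is $fs_i$. If $\ell(f')=\ell(f)$ then $R_{f'}=R_f$. If $\ell(f')=\ell(f)-2$ then $R_{f'}=(q-1)R_{fs_i}+qR_f$.
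\end{lemma}
\begin{proof}
Strictness of $f$ and $f'$ gives $f^{-1}\{i,i+1\}=\{a,b\}$ and $f\{i,i+1\}=\{c,d\}$ with
\[
i+1-n<a<b<i<i+1<c<d<i+n.
\]
The permutations $f,s_if,fs_i,f'$ realize the four matchings $\{a,b\}\to\{i,i+1\}\to\{c,d\}$, so all are strict. Each of the conditions $b\mapsto i$ and $i+1\mapsto c$ adds one to the length.

Let $\GL_2(\mathbb{F}_q)$ act by changing the basis $(v_i,v_{i+1})$ of the plane $P:=\spn{v_i,v_{i+1}}$. The union of the four strata is defined by the ranks~\eqref{eq:rank} of the intervals that split no pair $\{i+rn,i+1+rn\}$, so it is invariant. By~\eqref{eq:rank}, the spaces $L:=P\cap\spn{v_b,\dots,v_{i-1}}$ and $L':=P\cap\spn{v_{i+2},\dots,v_c}$ are lines, and the two conditions read $v_i\in L$ and $v_{i+1}\in L'$. The numbers of pairs of distinct lines $(\spn{v_i},\spn{v_{i+1}})$ in $P$ that satisfy both conditions, only the first, only the second, and neither are
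\[
(1,\ q-1,\ q-1,\ q^2-q+1)\ \text{ if $L\ne L'$},\qquad (0,\ q,\ q,\ q^2-q)\ \text{ if $L=L'$}.
\]
Both vectors have the form $(u,\,w,\,w,\,(q-1)w+qu)$. Now sum over the orbits.
\end{proof}

\subsection{Recurrence for positroid Catalan numbers}
\begin{proposition}\label{prop:rec}
Let $f$ and $f':=s_ifs_i$ lie in $\Tkn$. If $\ell(f')=\ell(f)$ then $C_{f'}=C_f$. If $\ell(f')=\ell(f)-2$ then
\[
C_{f'}=C_f+C_{f_1}C_{f_2},
\]
where $f_1,f_2$ are the restrictions of $fs_i$ to its two cycles.
\end{proposition}
\begin{proof}
Put $g:=fs_i$. By Lemma~\ref{lem:R} and (R2), it is enough to show that for some $e\in\Z$,
\begin{equation}\label{eq:dec}
R_g\equiv q^eR_{f_1}R_{f_2}\pmod{(q-1)^n}.
\end{equation}
Suppose that $j$ and $j+1$ lie in different cycles of $g$. Then $s_j$ is increasing on the integers over each cycle, so $g':=s_jgs_j$ is strict and has the same restrictions as $g$. Both $gs_j$ and $g's_j$ lie in $\Tkn$. Hence Lemma~\ref{lem:R} and (R2) show that $R_g$ and $R_{g'}$ agree modulo $(q-1)^n$ up to a power of $q$.

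By such moves we may assume that the cycles occupy $[1,n_1]$ and $[n_1+1,n]$. By~\eqref{eq:rank}, these two blocks of columns have ranks $k_1$ and $k-k_1$, so their spans are complementary. Thus $\Pio_g\cong\Pio_{f_1}\times\Pio_{f_2}$, which gives~\eqref{eq:dec}.
\end{proof}

\section{Periodic paths}\label{sec:paths}
We now pass to the coordinates $(k_1,n_1)$, and write $\Gamma'$ for the image of $\Gamma$ under the shear $(k_1,n_1-k_1)\mapsto(k_1,n_1)$.

A \emph{path of type $\delta=(k,n)$} is a real sequence $x=(x_r)_{r\in\Z}$ with $x_{r+n}=x_r+k$. Here $k$ may be any integer. Such paths form an affine space of dimension $n$. Its \emph{walls} are the hyperplanes $x_s-x_r=p$, where $p\in\Z$ and $r\not\equiv s\pmod n$. A path is \emph{generic} if it lies on no wall, and \emph{bounded} if $0<x_{r+1}-x_r<1$ for all $r$. For $\gamma=(p,c)\in\Z^2$, set
\[
D_\gamma(r)=D^x_\gamma(r):=x_{r+c}-x_r-p,\qquad m_x(c):=\Big\lfloor\max_r\,(x_{r+c}-x_r)\Big\rfloor.
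\]
The function $D_\gamma$ is $n$-periodic with mean $kc/n-p$. It is negative everywhere if and only if $p>m_x(c)$. We have
\begin{equation}\label{eq:add}
D_{\gamma+\gamma'}(r)=D_\gamma(r)+D_{\gamma'}(r+c)\qquad\text{and}\qquad D_{\gamma+\delta}=D_\gamma.
\end{equation}

\begin{definition}
A path is \emph{repetition-free} if no $D_\gamma$ takes nonzero values of alternating signs at four integers $r_1\le r_2\le r_3\le r_4\le r_1+n$.
\end{definition}

Let $x$ be generic and bounded. The set $Z_x:=\{x_r+p\mid r,p\in\Z\}$ has $n$ points in $[0,1)$. Number its points by $\Z$ in increasing order. The map $x_r+p\mapsto x_{r+1}+p$ then becomes an element $f_x\in\Tkn$, defined up to cyclic shift. Every $f\in\Tkn$ arises in this way, from $x_r=f^r(0)/n$.

\begin{lemma}\label{lem:dict}
Let $x$ be generic and bounded, and let $f:=f_x$. For $0<c<n$, the multiplicity of $\gamma=(p,c)$ in $\Gamma'(f)$ is half the number of sign changes of $D_\gamma$ per period. Moreover:
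\begin{enumerate}
\item[(i)] $f$ is repetition-free if and only if $x$ is;
\item[(ii)] $\gamma\in\Gamma'(f)$ if and only if $k-m_x(n-c)\le p\le m_x(c)$;
\item[(iii)] $\Dyck(\Gamma(f))$ is in bijection with the set $\Dyck(x)$ of sequences $0=h_0,h_1,\dots,h_n=k$ with increments in $\{0,1\}$ such that $h_c>m_x(c)$ for all $0<c<n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We let $f$ act on $Z_x$. Up to integer translation, a pair of points $i,j\in Z_x$ with $i-j\notin\Z$ can be written uniquely as $i=x_{r+c}-p$, $j=x_r$, where $0\le r<n$ and $0<c<n$. It is an inversion exactly when $D_\gamma(r)<0<D_\gamma(r+1)$. After the values at $i$ and $j$ are exchanged, the orbit of $i$ reads $i\mapsto x_{r+1}\mapsto\dots\mapsto x_{r+c}=i+p$. So this inversion contributes the point $\gamma$. This proves the first claim and~(i).

Thus $\gamma\in\Gamma'(f)$ if and only if $D_\gamma$ takes both signs. Since $D_\gamma(r)=-D_{\delta-\gamma}(r+c)$, this gives~(ii). For~(iii), let $h_c$ be the height of a lattice path after $c$ steps. The point $\gamma=(h_c,c)$ is weakly above the diagonal and outside $\Gamma'(f)$ exactly when $D_\gamma$ has nonpositive mean and constant sign. This means that $h_c>m_x(c)$.
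\end{proof}

\section{Cutting a path at a tangency}\label{sec:cut}
Fix $\alpha=(a,b)\in\Z^2$ with $2\le b\le n-2$, and put $\beta:=\delta-\alpha$. A path $x$ of type $\delta$ is \emph{$\alpha$-tangent} if it is repetition-free, lies on exactly one wall, and satisfies
\[
D_\alpha(0)=0\qquad\text{and}\qquad D_\alpha(r)<0\quad\text{for $r\not\equiv0\pmod n$}.
\]
Throughout this section $x$ is such a path. Let $A$ be the path of type $\alpha$ that agrees with $x$ on $[0,b]$, and let $B$ be the path of type $\beta$ that agrees with $x$ on $[b,n]$. We will prove the following.

\begin{theorem}\label{thm:cut}
The paths $A$ and $B$ are generic and repetition-free, and
\[
m_x(c)=m_A(c)\quad(0\le c\le b),\qquad m_x(b+c)=a+m_B(c)\quad(0\le c\le n-b).
\]
\end{theorem}

\begin{example}
The path of type $(3,7)$ with $(x_0,\dots,x_7)=(0,0.5,1,1.4,1.8,2.2,2.6,3)$ is $(1,2)$-tangent. Here $m_A=(0,0,1)$, $m_B=(0,0,0,1,1,2)$, and $m_x=(0,0,1,1,1,2,2,3)$.
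\end{example}

We begin with three observations. First, for $\gamma=(p,c)$ with $0<c<n$, the function $D_\gamma$ has no zeros unless $\gamma\in\{\alpha,\beta\}$, and we have $D_\alpha\le0\le D_\beta$.

Second, expanding $D_{\gamma+\alpha}$ by~\eqref{eq:add} in both orders gives, for every $\gamma=(p,c)\in\Z^2$,
\begin{equation}\label{eq:key}
\begin{aligned}
D_{\gamma+\alpha}(r)&\le D_\gamma(r),&&\text{with equality for $r\equiv-c$},\\
D_{\gamma+\alpha}(r)&\le D_\gamma(r+b),&&\text{with equality for $r\equiv0$}.
\end{aligned}
\end{equation}

Third, there is a symmetry exchanging the two pieces. The path $x^*_r:=-x_{r+b}$ of type $(-k,n)$ is $(a-k,n-b)$-tangent, because $D^{x^*}_{(a-k,n-b)}=D^x_\alpha$. Its first piece is $A^*_r=-B_{r+b}$.

The first lemma says that, as far as the lattice can detect, $A$ is everywhere steeper than~$B$.

\begin{lemma}\label{lem:steep}
For all $r,s\in\Z$, we have $\fl{B_{s+1}-A_{r+1}}\le\fl{B_s-A_r}$.
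\end{lemma}
\begin{proof}
By periodicity we may assume $0\le r<b\le s<n$, and then replace $A$ and $B$ by $x$. Put $c:=s-r$. If the inequality fails then $D_\gamma(r)<0\le D_\gamma(r+1)$ for some $\gamma=(p,c)$. This excludes $\gamma=\alpha$ and $\gamma=\beta$, so $D_\gamma$ has no zeros. From~\eqref{eq:key} we obtain the following values.
\[
\begin{array}{c|cccc}
t&r-b&0&r&n-c\\ \hline
D_{\gamma+\alpha}(t)&<0&D_\gamma(b)&<0&D_\gamma(n-c)
\end{array}
\]
\[
\begin{array}{c|cccc}
t&b-c&r+1&b&r+1+b\\ \hline
D_{\gamma-\alpha}(t)&D_\gamma(b-c)&>0&D_\gamma(0)&>0
\end{array}
\]
In each table the four arguments weakly increase and span at most $n$, so the signs cannot alternate. Hence $D_\gamma(t_2)<0$ for some $t_2\in\{b,n-c\}$, and $D_\gamma(t_1)>0$ for some $t_1\in\{0,b-c\}$. Then $D_\gamma$ has signs $+,-,+,-$ at $t_1\le r<r+1\le t_2\le t_1+n$, which is impossible.
\end{proof}

A function \emph{avoids $(+,-,+)$} on an interval if it does not take these signs, in this order, at any three points of the interval. We use the same terminology for $(-,+,-)$.

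\begin{lemma}\label{lem:dip}
Let $\gamma=(p,c)\in\Z^2$.
\begin{enumerate}
\item[(i)] If $0<c<b$ then $D_\gamma$ avoids $(+,-,+)$ on $[0,b-c]$.
\item[(ii)] If $0<c<n-b$ then $D_\gamma$ avoids $(-,+,-)$ on $[b,n-c]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (ii) is part (i) for $x^*$. Take a counterexample to (i) with $c$ minimal, and let $0<r<b-c$ be the position of the negative value. As $D_\gamma$ takes both signs, it has no zeros. Since $x$ is repetition-free, $D_\gamma>0$ on $[b-c,n]$.

By~\eqref{eq:key}, the function $D_{\gamma-\beta}=D_{\gamma+\alpha}$ has signs $+,-,+$ at $0<r<n-c$. This has two consequences. First, $D_{\gamma-\beta}\ge0$ on $[n-c,n]$. Second, $c\le n-b$, since otherwise $\gamma-\beta$ would be a smaller counterexample.

Now $D^B_\gamma$ agrees with $D_\gamma$ on $[b,n-c]$ and with $D_{\gamma-\beta}$ on $[n-c,n]$. So its mean is positive, and therefore $B_{jc}-jp\to+\infty$ as $j\to+\infty$. On the other hand, $A_{r+c}<A_r+p$, so Lemma~\ref{lem:steep} gives
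\[
\fl{B_{s+c}-p-A_r}\le\fl{B_{s+c}-A_{r+c}}\le\fl{B_s-A_r}\quad\text{for all $s\in\Z$}.
\]
Thus $\fl{B_{jc}-jp-A_r}$ weakly decreases in $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
We have $m_{x^*}(c)=m_x(n-c)-k$ and $m_{A^*}(c)=m_B(n-b-c)-(k-a)$. So the claims about $B$ are the claims about $A$ applied to $x^*$, and we only treat $A$. It is generic because $x_0,\dots,x_{b-1}$ are distinct modulo $1$. The equality $m_x(c)=m_A(c)$ is clear for $c\in\{0,b\}$. Let $\gamma=(p,c)$ with $0<c<b$, and put $d:=b-c$. Then
\begin{equation}\label{eq:DA}
D^A_\gamma(r)=\begin{cases}D_\gamma(r),&0\le r\le d,\\ -D_{\alpha-\gamma}(r-d),&d\le r\le b.\end{cases}
\end{equation}
By Lemma~\ref{lem:dip}(i) for $\gamma$ and for $\alpha-\gamma$,
\begin{equation}\label{eq:avoid}
\text{$D^A_\gamma$ avoids $(+,-,+)$ on $[0,d]$ and avoids $(-,+,-)$ on $[d,b]$.}
\end{equation}
So each of these intervals carries at most two sign changes. Two on the first force $D^A_\gamma(d)<0$, and two on the second force $D^A_\gamma(d)>0$. Hence there are fewer than four in all, and $A$ is repetition-free.

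It remains to show that $D_\gamma<0$ everywhere if and only if $D^A_\gamma<0$ everywhere. If $D_\gamma<0$ then $D^A_\gamma$ is negative on $[0,d]$, and also at $b$ by periodicity. By~\eqref{eq:avoid}, it is negative on $[d,b]$ as well.

Conversely, let $D^A_\gamma<0$. By~\eqref{eq:DA}, $D_\gamma<0$ on $[0,d]$ and $D_{\alpha-\gamma}>0$ on $[0,c]$. By~\eqref{eq:add}, both $D_\gamma(r-c)+D_{\alpha-\gamma}(r)$ and $D_{\alpha-\gamma}(r)+D_\gamma(r+d)$ are values of $D_\alpha$, hence nonpositive. Taking $r\in[0,c]$, we find that $D_\gamma<0$ on all of $[-c,b]$. The rest of a period consists of the integers $b<r<n-c$, if there are any. There $D_\gamma\le0$ by Lemma~\ref{lem:dip}(ii), and zeros do not occur since $\gamma\notin\{\alpha,\beta\}$.
\end{proof}

\section{Convexity of the inversion multiset}\label{sec:convex}
Call a function $m:\{0,\dots,n\}\to\Z$ \emph{lattice-concave} if
\begin{equation}\label{eq:concave}
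m(c)\ge\left\lfloor\frac{(c_2-c)\,m(c_1)+(c-c_1)\,m(c_2)}{c_2-c_1}\right\rfloor\quad\text{for all $0\le c_1<c<c_2\le n$}.
\end{equation}
Equivalently, $m=\fl{\hat m}$ at the integers, where $\hat m:[0,n]\to\R$ is the least concave majorant of $m$. This section proves the convexity statement in the following form.

\begin{theorem}\label{thm:convex}
If $x$ is generic, bounded, and repetition-free then $m_x$ is lattice-concave.
\end{theorem}

\subsection{Crossing a wall}\label{sec:wall}
A \emph{chamber} is a connected component of the set of generic bounded paths of type $\delta$. Both $f_x$ and $m_x$ are constant on chambers. They are also unaffected by shifting the index $r$, which we do freely.

Let $x$ be a bounded path on exactly one wall. After a shift of the index, this wall is $D_\alpha(0)=0$ for some $\alpha=(a,b)$ with $0<b<n$. Boundedness forces $2\le b\le n-2$, and so $D_\alpha(\pm1)\ne0$. For $\beta:=\delta-\alpha$ we have
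\begin{equation}\label{eq:mirror}
D_\beta(b+r)=-D_\alpha(r).
\end{equation}
Shifting the index by $b$ and exchanging $\alpha$ with $\beta$ if necessary, we may assume that $D_\alpha(1)<0$. Let $x^+$ and $x^-$ be generic paths close to $x$ with $D_\alpha(0)>0$ and $D_\alpha(0)<0$, respectively. We call the passage from the chamber of $x^+$ to that of $x^-$ a \emph{forward crossing}. Write $f_\pm:=f_{x^\pm}$ and $m_\pm:=m_{x^\pm}$.

\begin{proposition}\label{prop:wall}
If $x^+$ is repetition-free then so is $x^-$, and one of the following holds.
\begin{enumerate}
\item[(a)] We have $m_-=m_+$ and $C_{f_-}=C_{f_+}$.
\item[(b)] The path $x$ is $\alpha$-tangent and $m_+=m_x$. On $\{0,\dots,n\}$, the function $m_-$ is obtained from $m_+$ by lowering the value at $b$ from $a$ to $a-1$. Moreover,
\[
C_{f_-}=C_{f_+}+C_{f_A}C_{f_B}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
In the crossing, the neighboring points $x_0$ and $x_b-a$ trade places, as do their integer translates. So $f_-=s_if_+s_i$ for some $i$. Among the numbers $D_{(p,c)}(r)$ with $0<c<n$ and $0\le r<n$, only $D_\alpha(0)$ and $D_\beta(b)$ change sign.

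Suppose that $D_\alpha(-1)>0$. By~\eqref{eq:mirror}, each of these two entries has neighbors of opposite signs. Hence $m_-=m_+$, and Lemma~\ref{lem:dict} gives $\Gamma'(f_-)=\Gamma'(f_+)$. The lengths are then equal, and (a) follows from Proposition~\ref{prop:rec}.

Suppose that $D_\alpha(-1)<0$. The signs of $D_\alpha$ at $-1,0,1$ change from $-,+,-$ to $-,-,-$, and the opposite happens for $D_\beta$ around $b$. So $\Gamma'(f_+)=\Gamma'(f_-)\sqcup\{\alpha,\beta\}$ as multisets. It follows that $f_-$ is repetition-free, $\alpha\ne\beta$, and $\alpha\notin\Gamma'(f_-)$. Hence $D_\alpha<0$ everywhere for $x^-$, and at all $r\not\equiv0$ for $x$. The path $x$ is repetition-free because its nonzero signs persist in $x^+$. Thus it is $\alpha$-tangent.

The set of $\gamma=(p,c)$ with $0<c<n$ and $D_\gamma<0$ everywhere is the same for $x^+$ and $x$, and gains only $\alpha$ for $x^-$. This proves the claims about $m_\pm$. Finally, $f_+s_i$ acts on $Z_{x^+}$ by
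\[
x^+_1\mapsto\dots\mapsto x^+_b\mapsto x^+_1+a,\qquad x^+_{b+1}\mapsto\dots\mapsto x^+_n\mapsto x^+_{b+1}+k-a.
\]
So its two restrictions are $f_A$ and $f_B$. Since $\ell(f_-)=\ell(f_+)-2$, Proposition~\ref{prop:rec} applies.
\end{proof}

\subsection{The averaging flow}
\begin{proposition}\label{prop:flow}
Let $n\ge3$ and $0<k<n$. There is a connected open set $\Omega$ of bounded repetition-free paths, all satisfying $m_x(c)=\fl{kc/n}$, such that from any chamber finitely many forward crossings lead to a chamber that meets $\Omega$.
\end{proposition}
\begin{proof}
Put $\zeta:=e^{2\pi\sqrt{-1}/n}$ and write $x_r=kr/n+\sum_{j=0}^{n-1}z_j\zeta^{jr}$, where $z_0\in\R$ and $z_{n-j}=\bar z_j$. For a small $\eps>0$, let
\[
\Omega:=\{x\mid 0<|z_1|<\eps\text{ and }|z_j|<\eps|z_1|\text{ for $2\le j\le n-2$}\}.
\]
This set is open. It is connected because $z_1$ ranges over a punctured disk and the fibers are convex. For $x\in\Omega$ and $0<c<n$, we have
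\[
x_{r+c}-x_r=kc/n+\operatorname{Re}(\lambda w_r),\qquad\lambda:=2z_1(\zeta^c-1),\qquad w_r=w_{r+n}=\zeta^r+O(\eps),
\]
where the implied constant depends only on $n$. These differences have mean $kc/n$ and lie within $O(\eps)$ of it. So $x$ is bounded and $m_x(c)=\fl{kc/n}$. Also, $w_1,\dots,w_n$ are the consecutive vertices of a convex polygon. A real affine function cannot be positive at both ends of a diagonal and negative at both ends of a diagonal crossing it. Thus $x$ is repetition-free.

Now let paths evolve by the linear differential equation
\[
\dot x_r=x_{r+1}-x_r.
\]
The steps $\Delta_r:=x_{r+1}-x_r$ obey the same equation, so $\Delta_r(t)=e^{-t}\sum_{j\ge0}\frac{t^j}{j!}\Delta_{r+j}(0)$. For $t\geq0$ this is a weighted average, and hence bounded paths stay bounded. For $0<j<n$ we have
\[
|z_j(t)|=e^{-t(1-\cos(2\pi j/n))}\,|z_j(0)|.
\]
The decay is slowest for $j\in\{1,n-1\}$, so every trajectory with $z_1\ne0$ enters $\Omega$.

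Two distinct walls can meet only in codimension two, so the trajectories through such intersections fill a set of measure zero. Every chamber therefore contains a path with $z_1\ne0$ whose trajectory meets the walls one at a time. At each such moment, in the notation of Section~\ref{sec:wall},
\[
\tfrac{d}{dt}D_\alpha(0)=D_\alpha(1)-D_\alpha(0)=D_\alpha(1)<0.
\]
So these moments are isolated, and each of them is a forward crossing.
\end{proof}

\begin{corollary}\label{cor:conn}
For $n\ge3$, any two repetition-free chambers are joined by a sequence of wall crossings that visits only repetition-free chambers.
\end{corollary}
\begin{proof}
By Propositions~\ref{prop:wall} and~\ref{prop:flow}, both are joined in this way to chambers that meet $\Omega$. Any two generic points of $\Omega$ are joined inside $\Omega$ by a polygonal line that crosses the walls one at a time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
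We use induction on $n$. For $n=2$ we have $m_x=(0,0,1)$. Let $n\ge3$. The function $\fl{kc/n}$ is lattice-concave. So by Proposition~\ref{prop:flow}, it suffices to show that in case~(b) of Proposition~\ref{prop:wall}, if $m_-$ is lattice-concave then so is $m_+$.

Consider~\eqref{eq:concave} for $m_+$. If $b\notin\{c_1,c_2\}$, it follows from the same inequality for $m_-$. If $b\in\{c_1,c_2\}$, then $[c_1,c_2]$ lies in $[0,b]$ or in $[b,n]$. By Theorem~\ref{thm:cut}, the inequality is then an instance of~\eqref{eq:concave} for $m_A$ or $m_B$, which holds by induction.
\end{proof}

\section{Concave profiles and the counting formula}\label{sec:count}
\subsection{Concave profiles}
We first prove the existence statement, using the construction of~\cite[Section~6.1]{GL}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\Gamma$ be convex and centrally symmetric. The convex hull of $\Gamma'\cup\{0,\delta\}$ has the form
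\[
K=\{(p,c)\mid 0\le c\le n,\ k-H(n-c)\le p\le H(c)\},
\]
where $H$ is concave, $H(0)=0$, and $H(n)=k$. Every $(p,c)\in\Gamma'$ has $p<c$ and $p<k$. So the first slope of $H$ is less than $1$, and the last one is positive.

Put $x_r:=H(r)+\eps_r$ for $0\le r\le n$, where $(\eps_r)$ is a small, generic, strictly concave sequence with $\eps_0=\eps_n=0$. This defines a generic bounded path with $\fl{x_r}=\fl{H(r)}$, whose steps $x_1-x_0,\dots,x_n-x_{n-1}$ strictly decrease. For $0<c<n$, the function $r\mapsto x_{r+c}-x_r$ therefore decreases on $[0,n-c]$ and increases on $[n-c,n]$. Hence $x$ is repetition-free and $m_x(c)=\fl{H(c)}$. By Lemma~\ref{lem:dict}, $f_x$ is repetition-free and $\Gamma'(f_x)$ consists of the lattice points of $K$ other than $0$ and $\delta$. By convexity, this set is $\Gamma'$.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
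Write $f=f_x$ and $m:=m_x$. By Lemma~\ref{lem:dict} and Theorem~\ref{thm:convex}, $\Gamma'(f)\cup\{0,\delta\}$ is the set of lattice points of the region
\[
\{(p,c)\mid 0\le c\le n,\ k-\hat m(n-c)\le p\le\hat m(c)\}.
\]
This region is convex and centrally symmetric, and hence so is $\Gamma(f)$.

It remains to show that $E(x):=C_{f_x}-\#\Dyck(x)$ vanishes on every repetition-free chamber. We first find one chamber where it does. The full rectangle $[k-1]\times[n-k-1]$ is convex and centrally symmetric, so by part~(ii) it equals $\Gamma(g)$ for a repetition-free $g$. Exactly one Dyck path avoids it. Since $\ell(g)=(k-1)(n-k-1)$, (R1) says that $R_g$ is monic of degree $n-1$. So $C_g=1$ by (R2), and~\eqref{eq:count} holds for $g$.

We now use induction on $n$. For $n=2$, $g$ is the only element of $\Tkn$. For $n\ge3$, by Corollary~\ref{cor:conn} it suffices to check that $E(x^-)=E(x^+)$ in Proposition~\ref{prop:wall}. This is clear in case~(a). In case~(b), every $h\in\Dyck(x^-)$ has $h_b\ge a$. Those with $h_b>a$ form $\Dyck(x^+)$. By Theorem~\ref{thm:cut}, those with $h_b=a$ are the concatenations of an element of $\Dyck(A)$ with an element of $\Dyck(B)$. Thus
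\[
\#\Dyck(x^-)-\#\Dyck(x^+)=\#\Dyck(A)\cdot\#\Dyck(B)=C_{f_A}C_{f_B}=C_{f_-}-C_{f_+},
\]
where the middle equality is the induction hypothesis for the repetition-free paths $A$ and~$B$.
\end{proof}

\end{document}
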